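\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gt}{\tilde{g}}
\newcommand{\Dt}{\widetilde{D}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A Yang--Mills approach to uniqueness for the Ricci flow]
{A Yang--Mills approach to uniqueness\\ for the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Hamilton/Chen--Zhu uniqueness theorem for the Ricci
flow and of Kotschwar's extension of it to solutions with quadratic curvature
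growth. In a moving orthonormal frame the Levi-Civita connection follows the
Yang--Mills flow, and the proof consists of testing this equation against the
difference of two connections. It uses neither DeTurck's trick nor the evolution
equation of the curvature. It also removes Kotschwar's volume hypothesis and
allows the curvature bound to degenerate like $1/t$.
\end{abstract}

\maketitle

Fix a connected $n$-manifold $M$ with a complete metric $g_0$. This note concerns
the uniqueness of solutions, smooth on $M\times[0,T]$, of the Ricci flow
\begin{equation}\label{eq:rf}
  \partial_t g=-2\Rc(g),\qquad g(0)=g_0 .
\end{equation}
The classical result is the following.

\begin{theorem}[Hamilton \cite{H82}; Chen--Zhu \cite{CZ}]\label{thm:bounded}
Two solutions of \eqref{eq:rf} whose curvatures are bounded on $M\times[0,T]$
coincide.
\end{theorem}

The difficulty is that \eqref{eq:rf} is only weakly parabolic. Hamilton
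\cite{H95} and Chen--Zhu \cite{CZ} restore strict parabolicity by solving a
harmonic map flow. Kotschwar \cite{K14} showed that an energy estimate can replace
this construction. His energy contains the differences of the metrics, the
connections and the curvature tensors, and is controlled through the heat equation
for the curvature. It also applies when the curvature grows quadratically in
space. In \cite{K17} he gave a simpler proof of Theorem \ref{thm:bounded}, based
on DeTurck's decomposition of the difference of two Ricci tensors and on the
evolution of the Bianchi one-form. That proof absorbs a cubic term by using the
uniform smallness of $g-\gt$ for small $t$, and it does not treat quadratic growth.

Here we start from a different equation. Let $\iota(t)$ be Uhlenbeck's moving frame
\cite{H86}, and let $D$ be the Levi-Civita connection in this frame. Then $D$
solves the Yang--Mills flow $\partial_tD=-d_D^*F$. That flow is also weakly
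parabolic, but Charalambous and Gross \cite[\S9.5]{CG} observed that its uniqueness
needs no choice of gauge. For two solutions over a fixed metric, with $A=D-\Dt$,
one integration by parts gives
\begin{equation}\label{eq:cg}
  \frac12\frac{d}{dt}\int|A|^2=-\int|F-\Ft|^2-\int\ip{F+\Ft}{A\wedge A}.
\end{equation}
Our two connections live over different metrics. However, the frames that determine
these metrics are driven by the curvature, so the first term on the right of
\eqref{eq:cg} is exactly what is needed to control $\iota-\tilde\iota$. We
therefore use an energy of the form
\[
  \E(t)=\int_M\bigl(|D-\Dt|^2+\Lambda|\iota-\tilde\iota|^2\bigr)\phi^2\,d\mu ,
\]
where $\phi$ is a cutoff function and $\Lambda$ bounds the curvature, up to a
constant, on its support. No second-order operator has to be expanded, and no
smallness is required. One estimate for $\E$ proves the following theorem, in which
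$r_0=\operatorname{dist}_{g_0}(x_0,\cdot)$ for a fixed $x_0\in M$.

\begin{theorem}\label{thm:main}
Let $g(t)$ and $\gt(t)$ be smooth solutions of \eqref{eq:rf} on $M\times[0,T]$,
with $g_0$ complete. Assume that, for some constants $\gamma\ge1$ and $K$,
\begin{equation}\label{eq:hyp}
  \gamma^{-1}g_0\le g(t),\,\gt(t)\le\gamma g_0,\qquad
  |\Rm|_{g(t)}+|\widetilde{\Rm}|_{\gt(t)}\le\frac{K(r_0^2+1)}{t}
\end{equation}
on $M\times(0,T]$. Then $g\equiv\gt$.
\end{theorem}

This contains Theorem \ref{thm:bounded}, because a bound on $\Rc$ integrates to the
first condition in \eqref{eq:hyp}. It also contains \cite[Theorem 2]{K14}, which
has $t^\delta$, $\delta\in(0,1/2)$, in place of $t$ in the denominator and assumes
in addition that $\vol B_{g_0}(x_0,r)\le V_0e^{V_0r^2}$. Besides the standard
variation formulas, the proof uses only Shi's local derivative estimate and the
Bishop--Gromov inequality, both of which are also used in \cite{K14,K17}.

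Under the bound $K/t$, without spatial growth, Theorem \ref{thm:main} is due to Lee
and Ma \cite{LM}. For that bound Lee has since removed the assumption of uniform
equivalence by a harmonic map argument \cite{L25}; see also \cite{L19}. We recover
neither this improvement nor the theorem of \cite{K17}, in which one of the
solutions need only have a Ricci bound. The idea of an energy coupling a parabolic
equation to an ordinary one is Kotschwar's, and the algebra behind \eqref{eq:cg} is
that of \cite{CG}. Infinite-order agreement of two solutions at $t=0$ is exploited
in \cite{LM}, and volume comparison at the final time in \cite{K17,L19}. To our
knowledge, the application of \eqref{eq:cg} to the Ricci flow is new.

\section{Preliminaries}

Objects belonging to $\gt$ carry a tilde. We write $B_R=B_{g_0}(x_0,R)$ and
$d\mu=d\mu_{g(t)}$, and we let $V$ be the bundle $TM$ with the \emph{fixed} metric
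$g_0$. Forms with values in $\End V$ are measured with $g(t)$ on the form indices
and $g_0$ on $\End V$; the subscript $\gt$ means that $\gt(t)$ replaces $g(t)$. All
of these norms are uniformly equivalent. In Sections 1 and 2, $C$ denotes a
constant depending only on $n$, $\gamma$, $K$ and $T$.

\subsection{Evolution equations in a moving frame}
Regard $\Rc$ as an endomorphism of $TM$, and define $\iota(t):V\to TM$ by the linear
ordinary differential equation
\[
  \partial_t\iota=\Rc\circ\,\iota,\qquad \iota(0)=\operatorname{id}.
\]
By \eqref{eq:rf}, $\partial_t\bigl(g(\iota v,\iota v')\bigr)=0$ for $v,v'\in V_x$,
so $\iota(t)$ is an isometry onto $(TM,g(t))$. Hence
$D=\iota^{-1}\circ\nabla\circ\iota$ is a metric connection on $V$, with curvature
$F(X,Y)=\iota^{-1}R(X,Y)\iota$. Let $d_D$ be its exterior covariant derivative on
$\End V$-valued forms. The following formulas are standard.

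\begin{lemma}\label{lem:evol}
For an orthonormal basis $\{v_j\}$ of $V_x$ and $v\in V_x$,
\begin{equation}\label{eq:frame}
  (\partial_t\iota)v=\sum_j\iota\,F(\iota v,\iota v_j)v_j .
\end{equation}
Moreover $|\partial_tD|\le C|\nabla\Rm|$, and every compactly supported Lipschitz
$\End V$-valued one-form $\alpha$ satisfies
\begin{equation}\label{eq:ym}
  \int_M\ip{\partial_tD}{\alpha}\,d\mu=-\int_M\ip{F}{d_D\alpha}\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:frame} is the formula $\Rc(X)=\sum_jR(X,e_j)e_j$ with
$X=\iota v$ and $e_j=\iota v_j$. Differentiating the definition of $D$ gives
$\partial_tD_i=\iota^{-1}(\partial_t\Gamma_i+\nabla_i\Rc)\iota$. With
$R_{pijk}=g(R(\partial_p,\partial_i)\partial_j,\partial_k)$, the variation formula
for $\Gamma$ and the contracted second Bianchi identity give
\begin{align*}
  g_{kl}\,\partial_t\Gamma^l_{ij}+\nabla_iR_{jk}
  &=(\nabla_kR_{ij}-\nabla_iR_{jk}-\nabla_jR_{ik})+\nabla_iR_{jk}\\
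  &=\nabla_kR_{ij}-\nabla_jR_{ik}=\nabla^pR_{pijk}.
\end{align*}
Thus $\partial_tD=-d_D^*F$, and both remaining claims follow.
\end{proof}

We shall compare the two solutions by means of
\[
  h=\iota-\tilde\iota,\qquad A=D-\Dt,\qquad S=F-\Ft,
\]
where $h$ is measured with $g_0$. The formula for the curvature of a perturbed
connection, applied to $\Dt=D-A$ and to $D=\Dt+A$, reads
\begin{equation}\label{eq:struct}
  d_DA=S+A\wedge A,\qquad d_{\Dt}A=S-A\wedge A .
\end{equation}
In a $g_0$-orthonormal basis, $g^{-1}=\iota\iota^{\mathsf T}$ and
$d\mu=|\det\iota|^{-1}d\mu_{g_0}$. By \eqref{eq:hyp}, $\iota$ and $\tilde\iota$ lie
in a fixed compact subset of $GL(n)$, on which smooth functions are Lipschitz.
Hence $|h|\le C$ and, for forms $\alpha$, $\beta$ of the same degree,
\begin{equation}\label{eq:compare}
  \bigl|\ip{\alpha}{\beta}\,d\mu-\ip{\alpha}{\beta}_{\gt}\,d\tilde\mu\bigr|
  \le C|h||\alpha||\beta|\,d\mu .
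\end{equation}

\subsection{A cutoff function}
High powers of a cutoff are a familiar device in integral estimates. We let the
power grow with the radius. For $R,N\ge1$, put
\[
  m=NR^2,\qquad \psi=(1-r_0^2/R^2)_+,\qquad \phi=\psi^m .
\]
The function $\phi$ is Lipschitz and supported in the compact set $\overline{B_R}$,
and $\phi\to e^{-Nr_0^2}$ pointwise as $R\to\infty$. For every $s>0$ we have
$s\psi^{m-1}\le\max\{s,\psi\}^m\le\phi+s^m$. Therefore, almost everywhere on $B_R$,
\begin{equation}\label{eq:cutoff}
  |d\phi|\le2\sqrt\gamma\,NR\,\psi^{m-1}\le2\sqrt\gamma\,\frac{NR}{s}\,(\phi+s^m).
\end{equation}

\section{The energy argument}

From now on $R\ge1$ and $\Lambda=R^2/t$. The constants $C$ do not depend on $R$ or
$N$. By \eqref{eq:hyp}, $|F|+|\Ft|\le C\Lambda$ on $B_R$.

\subsection{Derivative, volume and decay estimates}
We use Shi's estimate \cite{Shi} in the following form (see \cite[\S13]{H95}).
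Suppose that, for a Ricci flow, the ball $B=B_{g(t-\rho^2)}(x,\rho)$ is relatively
compact and $|\Rm|\le L\rho^{-2}$ on $B\times[t-\rho^2,t]$. Then
$|\nabla\Rm|(x,t)\le C(n,L)\rho^{-3}$.

\begin{lemma}\label{lem:bounds}
For $t\in(0,T]$ the following hold.
\begin{enumerate}
\item[(a)] $|\partial_t\Dt|\le C\Lambda^{3/2}$ on $B_R$.
\item[(b)] $\vol_{g(t)}(B_R)\le e^{CR^2}$.
\item[(c)] For fixed $R$ and every $k$, $\sup_{B_R}(|h|+|A|)=O(t^k)$ as $t\searrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Shi's estimate to $\gt$ at $x\in B_R$ with
$\rho^2=1/(2\Lambda)\le t/2$. The parabolic cylinder lies in
$B_{R+\sqrt{\gamma T}}\times[t/2,t]$, where $|\widetilde{\Rm}|\le C\Lambda$.

(b) We have $B_R\subset B_{g(T)}(x_0,\sqrt\gamma R)\subset B_{\gamma R}$, and
$\Rc(g(T))\ge-CR^2g(T)$ on the last ball. Apply the Bishop--Gromov inequality to
the middle ball, and use the equivalence of $g(t)$ and $g(T)$.

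(c) Differentiating the equations for $g$ and $\iota$ repeatedly expresses every
time derivative of $\iota$ and $D$ in terms of $g$, $\iota$ and their spatial
derivatives. At $t=0$ these depend only on $g_0$. So $h$, $A$ and all their time
derivatives vanish at $t=0$, and Taylor's theorem applies on $\overline{B_R}$.
\end{proof}

\subsection{The differential inequality for $\E$}
For $t\in(0,T]$, define
\[
  w=|A|^2+\Lambda|h|^2,\qquad \E(t)=\int_Mw\,\phi^2\,d\mu .
\]

\begin{proposition}\label{prop:energy}
There is $C_1=C_1(n,\gamma,K,T)>0$ such that, for all $R,N\ge1$ and $t\in(0,T]$,
\begin{equation}\label{eq:energy}
  \E'(t)\le\frac{C_1R^2}{t}\,\E(t)+e^{C_1R^2}N^{2m}\,t^{m-2}.
\end{equation}
\end{proposition}

\begin{proof}
All integrals are over $B_R$. Put $Z=|S|+\Lambda|h|$ and
$\varepsilon=(N\sqrt t)^m$. From \eqref{eq:frame}, and from \eqref{eq:cutoff} with
$s=N\sqrt t$, we have
\begin{equation}\label{eq:three}
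  Z\le C\Lambda,\qquad |\partial_th|\le CZ,\qquad
  |d\phi|\le C\sqrt\Lambda\,(\phi+\varepsilon).
\end{equation}

Take $\alpha=\phi^2A$ in \eqref{eq:ym}, once for each solution. With
$\Psi=\phi^2S+2\phi\,d\phi\wedge A$, the identities \eqref{eq:struct} give
\begin{align*}
  \int\phi^2\ip{\partial_tD}{A}\,d\mu
    &=-\int\ip{F}{\Psi+\phi^2A\wedge A}\,d\mu,\\
  \int\phi^2\ip{\partial_t\Dt}{A}_{\gt}\,d\tilde\mu
    &=-\int\ip{\Ft}{\Psi-\phi^2A\wedge A}_{\gt}\,d\tilde\mu .
\end{align*}
The two terms containing $A\wedge A$ are bounded by $C\Lambda\E$. In the other two
terms of the second line, replace $\gt$ by $g$. By \eqref{eq:compare} and Lemma
\ref{lem:bounds}(a), the error is at most
$C\int(\Lambda^{3/2}\phi^2|h||A|+\Lambda|h||\Psi|)\,d\mu$, and
$\Lambda^{3/2}|h||A|\le\Lambda w$. Subtracting the second line from the first, we get
\begin{align*}
  \int\phi^2\ip{\partial_tA}{A}\,d\mu
  &\le C\Lambda\E+\int\Bigl(-\ip{S}{\Psi}+C\Lambda|h||\Psi|\Bigr)d\mu\\
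  &\le C\Lambda\E+\int\Bigl(-\phi^2|S|^2
       +C\phi Z\bigl(\Lambda|h|\phi+|d\phi||A|\bigr)\Bigr)d\mu .
\end{align*}

This controls the main term of $\E'$. Since $\Lambda$ decreases in $t$, we also
have $\partial_t(\Lambda|h|^2)\le C\Lambda|h|Z$, and the time dependence of the
norm of $A$ and of $d\mu$ contributes at most $C\Lambda\E$. Now use
$2|S|^2\ge Z^2-2\Lambda w$, the bound on $d\phi$ in \eqref{eq:three}, and the fact
that $\Lambda|h|$ and $\sqrt\Lambda|A|$ are both at most $\sqrt{\Lambda w}$. The
result is
\[
  \E'\le C\Lambda\E
   +\int\Bigl(-\phi^2Z^2+C\phi\sqrt{\Lambda w}\,(\phi+\varepsilon)Z\Bigr)d\mu .
\]
The last term of the integrand is at most
$(\phi^2+\varepsilon^2)Z^2+C\Lambda w\phi^2$, so
\[
  \E'\le C\Lambda\E+\varepsilon^2\int Z^2\,d\mu .
\]
Finally, $\varepsilon^2=N^{2m}t^m$, and $\int Z^2d\mu\le CR^4t^{-2}e^{CR^2}$ by
\eqref{eq:three} and Lemma \ref{lem:bounds}(b).
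\end{proof}

\subsection{Vanishing of $h$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $N=C_1+2$, so that $m-2\ge C_1R^2$. Then \eqref{eq:energy} gives
\[
  \bigl(t^{2-m}\E\bigr)'\le(eN^2)^m .
\]
By Lemma \ref{lem:bounds}(c), $t^{2-m}\E(t)\to0$ as $t\searrow0$. Integrating, we
obtain
\[
  \int_M|h|^2\phi^2\,d\mu\le t\,\E(t)\le(eN^2t)^{NR^2}.
\]
Fix $t<1/(eN^2)$ and let $R\to\infty$. By Fatou's lemma,
$\int_M|h|^2e^{-2Nr_0^2}d\mu=0$. Hence $\iota(t)=\tilde\iota(t)$, and so
$g(t)=\gt(t)$.

Let $[0,t_0]$ be the largest initial interval on which the solutions agree. If
$t_0<T$, then $g(t_0+t)$ and $\gt(t_0+t)$ satisfy the hypotheses of the theorem
with initial metric $g(t_0)$ and constants $\gamma^2$ and $\gamma K$. They
therefore agree for small $t$, which is a contradiction.
\end{proof}

\begin{remark}
On a closed manifold Lemma \ref{lem:bounds} and the cutoff are unnecessary. Take
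$\phi=1$, $\Lambda=1$ and $\varepsilon=0$ in the proof of Proposition
\ref{prop:energy}, and let $C$ depend on the two solutions. This gives
$\E'\le C\E$ with $\E(0)=0$.
\end{remark}

\section{Systems of mixed differential inequalities}

The proof of Theorem \ref{thm:main} is complete and does not use this section.
Kotschwar deduces his result from an abstract uniqueness theorem, and we note that
the cutoff $\phi$ gives a quick proof of that theorem too. Here $g(t)$ need not be
a Ricci flow.

\begin{theorem}[{\cite[Theorem 13]{K14}}]
Let $a,\sigma\in(0,1)$, $L>0$ and $\theta=L(r_0^2+1)t^{-\sigma}$. Suppose that
$g_0$ is complete, that $\vol_{g_0}(B_r)\le Le^{Lr^2}$ for all $r$, and that $g(t)$
is a smooth family of metrics on $M\times[0,T]$ with
$\gamma^{-1}g_0\le g(t)\le\gamma g_0$ and $|\partial_tg|\le\theta$. Let $X$ and $Y$
be sections of finite sums of tensor bundles, depending smoothly on $t\in(0,T]$,
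with $X$ smooth and $Y$ continuous in space. Suppose that $w=|X|^2+|Y|^2$ tends to
zero locally uniformly as $t\searrow0$, that $t^\sigma|X|^2\le Le^{Lr_0^2}$, and that
\[
  \ip{\partial_tX-\Delta X-\operatorname{div}U}{X}\le\tfrac a2|\nabla X|^2+\theta w,
  \qquad
  \ip{\partial_tY}{Y}\le\tfrac a2|\nabla X|^2+\theta w
\]
for some smooth $U$ with $|U|^2\le\theta w$. Then $w=0$ for $t\le\min\{T,T_0\}$,
where $T_0>0$ depends only on $n$, $a$, $\sigma$, $\gamma$, $L$ and the types of
the tensors.
\end{theorem}

\begin{proof}
Let $C$ depend on the same data as $T_0$. Take $N=1$, so that $m=R^2$, and set
$\E=\int w\phi^2d\mu$. Adding the two inequalities and integrating by parts, we
bound $\E'/2$ by
\[
  CR^2t^{-\sigma}\E+\int\Bigl(-(1-a)\phi^2|\nabla X|^2+\phi^2|U||\nabla X|
   +2\phi|d\phi||X|\bigl(|\nabla X|+|U|\bigr)\Bigr)d\mu .
\]
By Young's inequality and \eqref{eq:cutoff}, for any constant $s\in(0,1)$,
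\[
  \E'\le CR^2t^{-\sigma}\E+C\int|d\phi|^2|X|^2d\mu
     \le CR^2(t^{-\sigma}+s^{-2})\E+s^{2m-2}e^{CR^2}t^{-\sigma}.
\]
Since $\E(t)\to0$ as $t\searrow0$, Gronwall's inequality gives
$\E(t)\le s^{-2}(C_2s^2)^{R^2}$ for $t\le s^2$, with $C_2\ge1$ independent of $R$
and $s$. Take $T_0=s^2=1/(2C_2)$ and let $R\to\infty$.
\end{proof}

\end{document}
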